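\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{open}{Open question}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\title{Solid coverings of the plane\\with two sizes of discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covering by discs is solid if no rearrangement of finitely many discs yields a different covering.
L.~Fejes T\'oth conjectured in 1968 that the discs circumscribed to the faces of a trihedral Archimedean tiling form a solid covering.
Two such tilings of the Euclidean plane have two kinds of faces, namely $(4,8,8)$ and $(3,12,12)$.
We prove the conjecture for both.
We also find the least density of a covering with these sizes, for every proportion of small discs up to that of the tiling.
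\end{abstract}

\section{Introduction}

A {\em covering} is a locally finite family of closed discs whose union is the plane.
With equal discs, the least possible density is $2\pi/\sqrt{27}\simeq1.209$.
It is reached by the {\em hexagonal covering}, whose discs are circumscribed to the faces of the tiling by regular hexagons \cite{Ker39}.
Density cannot detect a change that affects finitely many discs, and L.~Fejes T\'oth introduced a finer notion of optimality \cite{FT68}.
A covering is {\em solid} if, whenever finitely many discs are moved so that the plane remains covered, the result is congruent to the original.
Solid packings are defined in the same way.

An Archimedean tiling is {\em trihedral} if three faces meet at each vertex.
Fejes T\'oth conjectured that the inscribed discs of such a tiling form a solid packing and that its circumscribed discs form a solid covering.
The Euclidean plane has four trihedral tilings: $(6,6,6)$, $(4,8,8)$, $(3,12,12)$ and $(4,6,12)$, where the numbers are those of the sides of the faces around a vertex.
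Regular tilings are covered by \cite{Imr64,FT68}, and a number of non-regular cases were treated in \cite{FT74}.
Heppes obtained solid packings of the plane with unequal discs by giving a weight to each size and bounding the weighted density in a triangle \cite{Hep92}.
Florian and Heppes then studied solid coverings with unequal discs \cite{FH00}.
We know of no proof of the covering conjecture for a non-regular Euclidean tiling.\footnote{We were unable to consult \cite{FT74} and \cite{FH00}. Appendix~\ref{sec:weights} shows that no triangle bound with one weight per size can give Theorem~\ref{th:solid}.}
We prove:

\begin{theorem}\label{th:solid}
The discs circumscribed to the faces of the tiling $(4,8,8)$ form a solid covering, and so do those of the tiling $(3,12,12)$.
\end{theorem}

This settles the two-size Euclidean cases of the conjecture.
It does not settle the whole conjecture: we do not treat $(4,6,12)$, nor the sphere and the hyperbolic plane.

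The proof also gives sharp density bounds.
A general lower bound for coverings with unequal discs was proposed in \cite{FTM58} and studied in \cite{Flo61,Dor19}.
It depends only on the ratio of the radii, whereas ours takes the proportions into account.
Fix one of the two tilings, with unit edges.
Let $R>r$ be the circumradii of its faces, $\nu$ the number of small faces per large face, and $S$ the area per large face.
Set
$$
u:=\frac{3\sqrt3}{2}R^2,\qquad v:=\frac{S-u}{\nu}.
$$
Thus $u$ is the area per disc in the hexagonal covering by large discs, and $v$ is the area that each small disc adds in the Archimedean covering.

\begin{theorem}\label{th:density}
A rectangle covered by $N$ discs of radius $R$ and $n$ discs of radius $r$ has area at most $uN+vn$.
For $0\le x\le\nu$, the least density of a covering with $x$ discs of radius $r$ per disc of radius $R$ is
$$
\frac{\pi(R^2+xr^2)}{u+xv}.
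$$
\end{theorem}

Here discs are counted by their centers in the square $[-L,L]^2$.
The proportion is a limit and the density a lower limit as $L\to\infty$.
For $x=\nu$ the density is about $1.1897$ for $(4,8,8)$ and $1.1456$ for $(3,12,12)$.
Both theorems extend to open intervals of ratios $r/R$ (Theorem~\ref{th:near}).
The closest remaining questions are the following.

\begin{open}
Is the covering associated with $(4,6,12)$ solid?
\end{open}

\begin{open}
What is the least density for $x>\nu$?
\end{open}

Section~\ref{sec:notations} fixes the notations and Section~\ref{sec:strategy} outlines the method.
Section~\ref{sec:triangles} bounds the area of a triangle and Section~\ref{sec:coronas} distributes this area among the discs.
The theorems are deduced in Sections~\ref{sec:global} and \ref{sec:near}.
The numerical part of the proof consists of six evaluations of a closed formula, detailed in Appendix~\ref{sec:computations}.

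\section{Notations}
\label{sec:notations}

We write the tiling as $(p,m,m)$ and denote its covering by $\mathcal A$.
Table~\ref{tab:data} lists its parameters.
A disc of radius $R$ is {\em large} and has {\em weight} $u$.
A disc of radius $r$ is {\em small} and has weight $v$.

\begin{table}[hbtp]
\centering
\begin{tabular}{c|cccccc}
$(p,m,m)$ & $R^2$ & $r^2$ & $\nu$ & $S$ & $u$ & $v$\\ \hline
$(4,8,8)$ & $1+1/\sqrt2$ & $1/2$ & $1$ & $3+2\sqrt2$ & $4.43519$ & $1.39323$\\
$(3,12,12)$ & $2+\sqrt3$ & $1/3$ & $2$ & $6+7\sqrt3/2$ & $9.69615$ & $1.18301$
\end{tabular}
\caption{The two tilings. The values of $u$ and $v$ are rounded.}
\label{tab:data}
\end{table}

Consider any covering by large and small discs.
The {\em power} of a point $P$ with respect to a disc of center $O$ and radius $\rho$ is $|PO|^2-\rho^2$.
The {\em cell} of a disc is the set of points where its power is least.
Since every point is covered, each cell lies in its disc.
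Call a disc {\em hidden} if its cell has empty interior.
If several discs coincide, all but one are declared hidden.

The cells of the other discs form a face-to-face tiling by convex polygons, the power diagram.
Its dual is a tiling by convex polygons whose vertices are the centers of these discs \cite{Aur87}.
Cutting the dual polygons along diagonals, we get the {\em triangulation} of the covering.
The three discs of a triangle have a common point, namely the corresponding vertex of the power diagram.

We call {\em admissible} any triangle with a disc centered at each vertex, such that the three discs have a common point.
We denote by $O_i$ its vertices, $\rho_i$ the radii, $\theta_i$ the angles and $|T|$ the area.
Its {\em type} is the list of its sizes, one of lll, lls, lss and sss.

Two discs are {\em neighbors} if their centers are joined by an edge of the triangulation.
Borrowing the term used for compact packings \cite{Ken06,FHS21}, we call {\em corona} of a disc the cyclic sequence of its neighbors.
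The angles at a center add up to $2\pi$.

The power diagram of $\mathcal A$ is the tiling $(p,m,m)$ itself.
All the triangles of $\mathcal A$ are congruent to the {\em standard triangle} $T_0$, of type lls.
Its angles $\theta_i^*$ are $2\pi/m$ at the large discs and $2\pi/p$ at the small one.
Its three circles pass through its incenter, which is at distance $1/2$ from the sides.
Hence
\begin{equation}\label{eq:standard}
\rho_i^2(1-\cos\theta_i^*)=\frac12,\qquad
|T_0|=\frac12\sum_i\rho_i^2\sin\theta_i^*=\frac{2u}{m}+\frac vp.
\end{equation}
The last equality holds because $|T_0|=S/(\nu p)$ and $m=2\nu p$.

\section{Overall strategy}
\label{sec:strategy}

\paragraph{Shares.}
We give each vertex of each triangle a number, its {\em share}.
The three shares in a triangle will add up to at least its area.
The shares of a disc will add up to at most its weight.
Both inequalities will be equalities throughout $\mathcal A$, and the theorems will follow by summation.

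\paragraph{Coronas.}
A share is an affine function of the angle.
A single function per size is not enough, so the function used by a small disc depends on its corona.
This idea comes from density bounds for packings with two sizes of discs \cite{Hep03,Ken04,BF22}.
Three classes of coronas suffice here.

\paragraph{Triangles.}
The tight cases follow from a classical inequality and the concavity of the sine.
That inequality is too weak for the other cases.
There we cut the triangle into six right triangles and use Lagrange multipliers to express that they match in pairs.
This gives a bound in closed form, valid for all shapes at once.

\section{Triangles}
\label{sec:triangles}

We begin with the classical inequality.

\begin{lemma}\label{lem:incenter}
Every admissible triangle satisfies $|T|\le\frac12\sum_i\rho_i^2\sin\theta_i$.
\end{lemma}

\begin{proof}
The incenter $I$ is the barycenter of the $O_i$ with coefficients $\sin\theta_i$.
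For every point $P$ we thus have
\begin{equation}\label{eq:leibniz}
\sum_i|PO_i|^2\sin\theta_i=\sum_i|IO_i|^2\sin\theta_i+|PI|^2\sum_i\sin\theta_i.
\end{equation}
The perpendiculars from $I$ to the sides cut $T$ into three kites of areas $\frac12|IO_i|^2\sin\theta_i$.
The first sum on the right is therefore $2|T|$.
It remains to take $P$ in the three discs.
\end{proof}

The second bound uses the following function.
For $\rho>0$, $w\ge0$ and $\kappa\in\mathbb R$ such that $w+\kappa\rho\le\rho^2/2$, set
$$
X:=\frac{\kappa+\sqrt{\kappa^2+2\rho^2+4w}}2,\qquad
F_\rho(w,\kappa):=w\arccos\frac X\rho+\Bigl(\kappa-\frac X2\Bigr)\sqrt{\rho^2-X^2}.
$$
The number $X$ is the positive root of $t^2-\kappa t-w-\rho^2/2$, and the hypothesis means that $X\le\rho$.

\begin{lemma}\label{lem:F}
For $0\le d\le\rho$ and $0\le\alpha\le\pi$,
$$
w\alpha-\tfrac12d^2\sin\alpha\cos\alpha+\kappa d\sin\alpha\ \ge\ F_\rho(w,\kappa).
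$$
\end{lemma}

\begin{proof}
If $\alpha>\pi/2$, replacing $\alpha$ by $\pi-\alpha$ does not increase the left-hand side.
We can thus assume $\alpha\le\pi/2$.
The expression is then concave in $d$, so it is least for $d=0$ or $d=\rho$.
For $d=0$ it is nonnegative, and it vanishes for $d=\rho$, $\alpha=0$.
We can thus assume $d=\rho$.

With $t=\rho\cos\alpha$, the derivative in $\alpha$ is $-(t^2-\kappa t-w-\rho^2/2)$.
It is negative for $t>X$ and positive for $0\le t<X$.
The minimum is therefore reached at $t=X$, where the value is $F_\rho(w,\kappa)$.
\end{proof}

From now on, let $\beta:=u/(2\pi)$.
Given $\gamma\in\mathbb R$, define the {\em excess} of a triangle by
$$
E_\gamma(T):=\beta\sum_{O_i\ \mathrm{large}}\theta_i+\gamma\sum_{O_i\ \mathrm{small}}\theta_i-|T|.
$$

\begin{lemma}\label{lem:excess}
Let $T$ be admissible of type {\rm lls} or {\rm lss}.
For all $\tau$ and $\kappa$ such that the terms below are defined,
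$$
E_\gamma(T)\ \ge\ \pi\tau+2(F_1+F_2+F_3),
$$
where $F_2=F_R(\beta-\tau,\kappa)$, $F_3=F_r(\gamma-\tau,-\kappa)$, and $F_1$ is $F_R(\beta-\tau,0)$ for the type {\rm lls} and $F_r(\gamma-\tau,0)$ for the type {\rm lss}.
\end{lemma}

\begin{proof}
The three discs have a common point $P$ in $T$, because projecting a point onto $T$ does not increase its distance to any vertex.
Let $d_i=|PO_i|\le\rho_i$, and let $\alpha_{ij}$ be the angle at $O_i$ between $P$ and $O_j$.
Then $\theta_i=\alpha_{ij}+\alpha_{ik}$.
If $P=O_i$, split $\theta_i$ arbitrarily into two nonnegative parts.

The distance from $P$ to the line $O_iO_j$ is $d_i\sin\alpha_{ij}=d_j\sin\alpha_{ji}$.
The side $O_iO_j$ has length $d_i\cos\alpha_{ij}+d_j\cos\alpha_{ji}$.
Summing over the six ordered pairs $(i,j)$, we get
$$
\sum\alpha_{ij}=\pi,\qquad |T|=\frac12\sum d_i^2\sin\alpha_{ij}\cos\alpha_{ij}.
$$
Let $\kappa_{ij}$ be $\kappa$ if $O_i$ is large and $O_j$ small, $-\kappa$ in the opposite case, and $0$ if the sizes agree.
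Then $\sum\kappa_{ij}d_i\sin\alpha_{ij}=0$.
Let $w_i$ be $\beta-\tau$ if $O_i$ is large and $\gamma-\tau$ if it is small.
We obtain
$$
E_\gamma(T)=\pi\tau+\sum\Bigl(w_i\alpha_{ij}-\tfrac12d_i^2\sin\alpha_{ij}\cos\alpha_{ij}+\kappa_{ij}d_i\sin\alpha_{ij}\Bigr).
$$
Apply Lemma~\ref{lem:F} to each of the six terms.
The side joining the two equal discs yields $2F_1$, and each of the other two sides yields $F_2+F_3$.
\end{proof}

We now fix three slopes.
The first one is $\gamma_0:=\beta-(R^2-r^2)/2$.
The other two, $\gamma_1$ and $\gamma_2$, are given in Table~\ref{tab:slopes}.
We set
$$
\varepsilon_0:=\frac{v-2\pi\gamma_0}{p},\qquad
\varepsilon_1:=2\pi\gamma_1-v,\qquad
\varepsilon_2:=\frac{2\pi\gamma_2-v}{p+1}.
$$
These three numbers are positive.

\begin{table}[hbtp]
\centering
\begin{tabular}{c|cccc|ccc}
$p$ & $\beta$ & $\gamma_0$ & $\gamma_1$ & $\gamma_2$ & $\varepsilon_0$ & $\varepsilon_1$ & $\varepsilon_2$\\ \hline
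$4$ & $0.705883$ & $0.1023$ & $0.226$ & $0.3$ & $0.1876$ & $0.0268$ & $0.0983$\\
$3$ & $1.543191$ & $-0.1562$ & $0.209$ & $0.4$ & $0.7214$ & $0.1302$ & $0.3326$
\end{tabular}
\caption{The constants. The values of $\gamma_1$ and $\gamma_2$ are exact, the others are rounded.}
\label{tab:slopes}
\end{table}

\begin{proposition}\label{prop:triangles}
Let $T$ be an admissible triangle.
\begin{enumerate}
\item If $T$ has type {\rm lll}, then $|T|\le\pi\beta$, with equality only if $T$ is equilateral with side $\sqrt3R$.
\item If $T$ has type {\rm lls}, then $E_{\gamma_0}(T)\ge-\varepsilon_0$, with equality exactly when $T$ is standard.
\item If $T$ has type {\rm lls}, then $E_{\gamma_1}(T)>0$ and $E_{\gamma_2}(T)>\varepsilon_2$.
\item If $T$ has type {\rm lss}, then $E_{\gamma_1}(T)>\varepsilon_1$.
\item If $T$ has type {\rm sss}, then $E_{\gamma_1}(T)>\frac32\varepsilon_1$.
\end{enumerate}
\end{proposition}

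\begin{proof}
For three discs of the same radius $\rho$, Lemma~\ref{lem:incenter} and the strict concavity of the sine give $|T|\le3\sqrt3\rho^2/4$.
Equality forces $T$ to be equilateral with side $\sqrt3\rho$.
For $\rho=R$, this is item~1.
For $\rho=r$, we get $E_{\gamma_1}(T)\ge\pi\gamma_1-3\sqrt3r^2/4$.
This exceeds $0.06$ if $p=4$ and $0.22$ if $p=3$, which proves item~5.

For item~2, bound each $\sin\theta_i$ in Lemma~\ref{lem:incenter} by its tangent at $\theta_i^*$.
By (\ref{eq:standard}),
$$
|T|\le|T_0|+\sum_i\Bigl(\frac{\rho_i^2}2-\frac14\Bigr)(\theta_i-\theta_i^*).
$$
Since $\sum_i(\theta_i-\theta_i^*)=0$, we can add a common constant to the three coefficients.
A suitable constant turns them into $\beta$, $\beta$ and $\gamma_0$.
Therefore
$$
E_{\gamma_0}(T)\ \ge\ E_{\gamma_0}(T_0)=\frac{2u}m+\frac{2\pi\gamma_0}p-|T_0|=-\varepsilon_0.
$$
Equality requires $\theta_i=\theta_i^*$ for each $i$, and then $|T|=|T_0|$.

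Items~3 and 4 follow from Lemma~\ref{lem:excess} with the multipliers of Table~\ref{tab:bounds}.
In each line, the lower bound is larger than the required value.
\end{proof}

\begin{table}[hbtp]
\centering
\begin{tabular}{ccc|cc|ccc|cc}
$p$ & type & $\gamma$ & $\tau$ & $\kappa$ & $F_1$ & $F_2$ & $F_3$ & bound & required\\ \hline
$4$ & lls & $\gamma_1$ & $0.170$ & $0.072$ & $-0.0932$ & $-0.0555$ & $-0.1174$ & $0.001$ & $0$\\
$4$ & lss & $\gamma_1$ & $0.124$ & $0.069$ & $-0.0554$ & $-0.0405$ & $-0.0837$ & $0.030$ & $\varepsilon_1$\\
$4$ & lls & $\gamma_2$ & $0.210$ & $0.115$ & $-0.1116$ & $-0.0500$ & $-0.1128$ & $0.110$ & $\varepsilon_2$\\ \hline
$3$ & lls & $\gamma_1$ & $0.204$ & $0.165$ & $-0.1339$ & $-0.0337$ & $-0.1516$ & $0.002$ & $0$\\
$3$ & lss & $\gamma_1$ & $0.141$ & $0.158$ & $-0.0370$ & $-0.0224$ & $-0.0944$ & $0.135$ & $\varepsilon_1$\\
$3$ & lls & $\gamma_2$ & $0.350$ & $0.250$ & $-0.1941$ & $-0.0297$ & $-0.1492$ & $0.353$ & $\varepsilon_2$
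\end{tabular}
\caption{The six applications of Lemma~\ref{lem:excess}.
The multipliers $\tau$ and $\kappa$ are exact and the $F_i$ are rounded.
The column ``bound'' is a lower bound on $\pi\tau+2(F_1+F_2+F_3)$ that allows for the rounding.}
\label{tab:bounds}
\end{table}

\section{Coronas}
\label{sec:coronas}

Consider the triangulation of a covering by large and small discs.
A small disc that is not hidden is called
\begin{itemize}
\item {\em short} if its corona consists of at most $p$ large discs;
\item {\em long} if its corona consists of at least $p+1$ large discs;
\item {\em mixed} if its corona contains a small disc.
\end{itemize}
Let $\theta$ be the angle of a triangle $T$ at the center of a disc.
The {\em share} of this disc in $T$ is
$$
\begin{array}{ll}
\beta\theta & \textrm{if it is large,}\\
\gamma_0\theta+\varepsilon_0 & \textrm{if it is short,}\\
\gamma_2\theta-\varepsilon_2 & \textrm{if it is long,}\\
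\gamma_1\theta & \textrm{if it is mixed and is the only small disc of }T,\\
\gamma_1\theta-\varepsilon_1/2 & \textrm{if it is mixed and }T\textrm{ has another small disc.}
\end{array}
$$
The {\em slack of a triangle} is the sum of its three shares minus its area.
The {\em slack of a disc} is its weight minus the sum of its shares.
A hidden disc has no share, so its slack is its weight.

\begin{lemma}\label{lem:disc}
Every disc has nonnegative slack.
\end{lemma}

\begin{proof}
The shares of a large disc add up to $2\pi\beta=u$.
Those of a short disc add up to at most $2\pi\gamma_0+p\varepsilon_0=v$.
Those of a long disc add up to at most $2\pi\gamma_2-(p+1)\varepsilon_2=v$.
A mixed disc is joined by an edge to another small disc, and this edge belongs to two triangles.
Its shares thus add up to at most $2\pi\gamma_1-\varepsilon_1=v$.
\end{proof}

\begin{lemma}\label{lem:triangle}
Every triangle has nonnegative slack.
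A triangle with zero slack is either standard, or of type {\rm lll} and equilateral with side $\sqrt3R$.
\end{lemma}

\begin{proof}
The slack of a triangle of type lll is $\pi\beta-|T|$.
For the type lls it is $E_{\gamma_0}(T)+\varepsilon_0$, $E_{\gamma_2}(T)-\varepsilon_2$ or $E_{\gamma_1}(T)$, according to whether the small disc is short, long or mixed.
In a triangle of type lss or sss, all the small discs are mixed.
The slack is then $E_{\gamma_1}(T)-\varepsilon_1$ or $E_{\gamma_1}(T)-\frac32\varepsilon_1$, respectively.
Proposition~\ref{prop:triangles} covers each case.
\end{proof}

In $\mathcal A$, every triangle is standard and every small disc has exactly $p$ neighbors, all large.
All the slacks of $\mathcal A$ are therefore zero.

\section{Solidity and density}
\label{sec:global}

Moving discs preserves their total weight, so the next proposition implies Theorem~\ref{th:solid}.

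\begin{proposition}\label{prop:solid}
Remove finitely many discs from $\mathcal A$ and add finitely many large and small discs, whose total weight is at most that of the removed ones.
If the resulting family $\mathcal C$ is a covering, then $\mathcal C=\mathcal A$.
\end{proposition}

\begin{proof}
In a covering, the cells that contain a point are determined by the discs that contain this point.
Outside a bounded set, $\mathcal C$ and $\mathcal A$ thus have the same power diagram, the same triangles and the same shares.
Choose a finite union $\Omega$ of triangles of $\mathcal A$ that contains this set and the centers of all the removed and added discs.
Then $\Omega$ is also a union of triangles of $\mathcal C$.

For either covering, add the slacks of the triangles in $\Omega$ and of the discs centered in $\Omega$.
The shares in the triangles of $\Omega$ cancel, and the sum equals
$$
W-|\Omega|-B.
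$$
Here $W$ is the total weight of the discs centered in $\Omega$, and $B$ is the sum of their shares in triangles outside $\Omega$.
The number $B$ is the same for both coverings, and $W$ is no larger for $\mathcal C$ than for $\mathcal A$.
The sum is zero for $\mathcal A$, hence at most zero for $\mathcal C$.
By Lemmas~\ref{lem:disc} and \ref{lem:triangle}, all its terms vanish.

Consequently no disc of $\mathcal C$ is hidden, and each triangle is standard or is an equilateral triangle of type lll with side $\sqrt3R$.
In a standard triangle, the side joining the large discs has length $2R\cos(\pi/m)\ne\sqrt3R$.
Triangles of the two kinds thus cannot share a side.
Since the triangles outside $\Omega$ are standard, all triangles are standard.

Two standard triangles that share a side are mirror images of each other, together with their discs.
Each triangle therefore determines the whole covering.
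As $\mathcal C$ and $\mathcal A$ have a triangle in common, they are equal.
\end{proof}

We now prove Theorem~\ref{th:density}.
\medskip

\begin{proof}
Suppose that a rectangle is covered by $N$ large and $n$ small discs.
Tile the plane by translates of the rectangle, and translate the discs along with it.
This gives a periodic covering, whose triangulation we choose periodic.
The slacks in one period add up to $uN+vn$ minus the area of the rectangle.
They are nonnegative, which proves the first claim.

Now take a covering of the plane, with $N(L)$ large and $n(L)$ small discs centered in $[-L,L]^2$.
These discs cover $[-L+R,L-R]^2$, so
$$
uN(L)+vn(L)\ge4(L-R)^2.
$$
If $n(L)/N(L)$ tends to $x$, the density is thus at least $\pi(R^2+xr^2)/(u+xv)$.

To reach this value, split the plane into two angular sectors with apex at the origin.
Cover the first with the discs of $\mathcal A$ that meet it.
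Cover the second with the discs of a hexagonal covering of radius $R$ that meet it.
Both coverings have weight $1$ per unit area, so $uN(L)+vn(L)=4L^2+O(L)$.
As the angle of the first sector grows from $0$ to $2\pi$, the proportion $x$ varies continuously from $0$ to $\nu$.
\end{proof}

\section{Nearby ratios}
\label{sec:near}

Keep $R$ fixed and let $r'$ be close to $r$.
Consider the triangles similar to $T_0$, with circles of radii $R$, $R$ and $r'$ at their vertices.
For exactly one scale, the three circles pass through a common interior point.
Call this triangle $T_0'$.
Repeated reflections of $T_0'$ in its sides yield a covering $\mathcal A'$, whose triangulation consists of copies of $T_0'$.
Define $v'$ by $|T_0'|=2u/m+v'/p$.

\begin{theorem}\label{th:near}
For every $r'$ in some open interval containing $r$, the covering $\mathcal A'$ is solid, and Theorem~\ref{th:density} holds with $r'$ and $v'$ in place of $r$ and $v$.
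\end{theorem}

\begin{proof}
It suffices to extend Proposition~\ref{prop:triangles}, because Sections~\ref{sec:coronas} and \ref{sec:global} then apply with $T_0'$ as the standard triangle.
Item~1 does not involve $r$.
Items~3 to 5 were deduced from strict inequalities between continuous functions of $r$ and $v$, so they persist.
Only item~2 needs an argument.

For angles $\theta=(\theta_1,\theta_2,\theta_3)$ with sum $\pi$, let $A(\theta,r')$ be the largest area of an admissible triangle of type lls with these angles.
If the three circles of a triangle pass through an interior point $P$, then any other point is farther than $P$ from some vertex.
No larger similar triangle is then admissible.
The implicit function theorem thus shows that $A$ is smooth near $(\theta^*,r)$, and we have $A(\theta^*,r')=|T_0'|$.

By Lemma~\ref{lem:incenter}, $A(\cdot,r)$ lies below $\frac12\sum\rho_i^2\sin\theta_i$ and touches it at $\theta^*$.
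Its Hessian at $\theta^*$ is therefore negative definite.
Hence there is a convex neighborhood $U$ of $\theta^*$ on which $A(\cdot,r')$ is strictly concave for all $r'$ close to $r$.

Let $\theta_3$ be the angle at the small disc.
The function $A$ is symmetric in $\theta_1$ and $\theta_2$.
There is thus a number $\gamma_0'$, continuous in $r'$ and equal to $\gamma_0$ for $r'=r$, such that $\theta^*$ is a critical point of
$$
G(\theta):=\beta(\theta_1+\theta_2)+\gamma_0'\theta_3-A(\theta,r').
$$
On $U$, the function $G$ has a unique minimum, at $\theta^*$.
Outside $U$, the proof of item~2 bounds $G(\theta)-G(\theta^*)$ below by a positive constant when $r'=r$.
That proof only uses the bound of Lemma~\ref{lem:incenter}, which is continuous in $r'$ uniformly in $\theta$.
The difference thus remains positive for $r'$ close to $r$.
This is item~2, with $\gamma_0'$ in place of $\gamma_0$.
\end{proof}

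\appendix

\section{Computations}
\label{sec:computations}

Table~\ref{tab:X} gives the intermediate values behind Table~\ref{tab:bounds}.
In every line $\tau\le\gamma$, $\tau\le\beta$, $\gamma-\tau\le r^2/2$ and $\beta-\tau+\kappa R\le R^2/2$.
All the terms in Lemma~\ref{lem:excess} are therefore defined.
The lemma holds for any such multipliers, so nothing needs to be checked about their optimality.

\begin{table}[hbtp]
\centering
\begin{tabular}{ccc|cc|cc|cc}
 & & & \multicolumn{2}{c|}{$F_1$} & \multicolumn{2}{c|}{$F_2$} & \multicolumn{2}{c}{$F_3$}\\
$p$ & type & $\gamma$ & $X$ & $\alpha$ & $X$ & $\alpha$ & $X$ & $\alpha$\\ \hline
$4$ & lls & $\gamma_1$ & $1.1787$ & $0.4460$ & $1.2153$ & $0.3760$ & $0.5183$ & $0.7480$\\
$4$ & lss & $\gamma_1$ & $0.5933$ & $0.5753$ & $1.2331$ & $0.3369$ & $0.5598$ & $0.6573$\\
$4$ & lls & $\gamma_2$ & $1.1617$ & $0.4754$ & $1.2206$ & $0.3648$ & $0.5284$ & $0.7268$\\ \hline
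$3$ & lls & $\gamma_1$ & $1.7903$ & $0.3852$ & $1.8747$ & $0.2438$ & $0.3400$ & $0.9412$\\
$3$ & lss & $\gamma_1$ & $0.4844$ & $0.5753$ & $1.8885$ & $0.2121$ & $0.4118$ & $0.7766$\\
$3$ & lls & $\gamma_2$ & $1.7491$ & $0.4385$ & $1.8785$ & $0.2355$ & $0.3570$ & $0.9042$
\end{tabular}
\caption{Rounded values of $X$ and of $\alpha=\arccos(X/\rho)$.}
\label{tab:X}
\end{table}

\section{One weight per size}
\label{sec:weights}

Bounding a weighted density triangle by triangle amounts to using shares that are proportional to the angle, with a factor that depends only on the size.
This cannot succeed for $\mathcal A$.

\begin{proposition}
There are no numbers $\mu(R)$ and $\mu(r)$ such that $|T|\le\sum_i\mu(\rho_i)\theta_i$ holds for every admissible triangle, with equality for $T_0$.
\end{proposition}

\begin{proof}
Suppose that they exist.
Deform $T_0$ among isosceles triangles, keeping a point $P$ on the three circles.
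In (\ref{eq:leibniz}), the term $|PI|^2$ is of second order.
By (\ref{eq:standard}), the first variation of the area is thus $\sum_i(\rho_i^2/2)\,d\theta_i$.
It must equal $\sum_i\mu(\rho_i)\,d\theta_i$, so $\mu(\rho)=\rho^2/2-c$ for some constant $c$.

Equality for $T_0$ gives $\pi c=\sum_i\rho_i^2\theta_i^*/2-|T_0|$, which exceeds $0.27$ for both tilings.
The equilateral triangle of type sss with side $\sqrt3r$ gives $\pi c\le(\pi/2-3\sqrt3/4)r^2<0.14$.
This is a contradiction.
\end{proof}

\end{document}
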